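\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\e}{\varepsilon}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\UU}{\mathbf{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\title{The holonomy of Brownian loops on $\mathbb{S}^n$ and $\mathbb{CP}^n$: Product formulas, Asymptotics and Large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A frame transported along a Brownian loop comes back rotated. We find the law of this rotation in closed form on the spheres and complex projective spaces of all dimensions. Its density, a subelliptic heat kernel restricted to a fiber, is an infinite product of determinants. We deduce the spectrum of the underlying sub-Laplacians, uniform small time asymptotics, and limit theorems in large dimension.
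\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the law of the parallel transport along a Brownian loop on the sphere $\mathbb{S}^n$ and on the projective space $\mathbb{CP}^n$. This random element of $\SO(n)$ or $\UU(n)$ is the curved, non-commutative version of L\'evy's stochastic area. Its law is defined for any metric connection (see for instance \cite{Zhang}), but it can rarely be computed.

\

In the flat model the picture is clear. L\'evy \cite{Levy} showed that the area of a planar Brownian loop has a logistic law. In higher dimension the areas form a skew-symmetric matrix, whose Fourier transform goes back to Gaveau \cite{Gaveau}. Closed formulas for the density of L\'evy's area matrix and of its singular values were found recently by Dela Cruz and Oberhauser \cite{DO}.

\

On curved spaces, the explicit results concern small structure groups. The area of a loop on $\mathbb{S}^2$ is studied in \cite{ACDO}, and the corresponding heat kernel on $\SU(2)$ in \cite{BB}. The kernel of the CR sphere \cite{BW} governs the determinant of the holonomy on $\mathbb{CP}^n$, and the monograph \cite{BDW} treats many other area functionals, mainly with values in $\mathbb{R}$ or $\mathfrak{su}(2)$. For a general pair of compact groups $K\subset G$, Bauer, Han and Yang \cite{BHY} write the subelliptic heat kernel as an integral over the Lie algebra of $K$, and obtain its asymptotics on the diagonal. To our knowledge, no closed form for the law of the whole holonomy was known on $\mathbb{S}^n$, $n\ge 3$, or on $\mathbb{CP}^n$, $n\ge2$.

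We solve this problem in every dimension. Set $q=e^{-t}$. For a loop of duration $t$ on $\mathbb{S}^n$, the density of the holonomy $k$ with respect to the Haar measure of $\SO(n)$ is proportional to
\[
\prod_{r=1}^{\infty}\frac{\det(1-q^{2r}\Ad k)\,\det(1+q^{2r-1}k)}{\det(1-q^{2r-1}k)^{n}},
\]
and there is a similar formula on $\mathbb{CP}^n$. Several facts can be read off from these products. On the sphere, the eigenvalues of $k$ form a determinantal process. The eigenvalue multiplicities of the horizontal Laplacians count representations of integers by squares and triangular numbers. When $n\to\infty$, the spectrum of $k$ follows a wrapped Cauchy law, with independent Gaussian fluctuations of the traces.

\

As in \cite{BB} for $\SU(2)$, and in \cite{BHY} for general pairs, we write the sub-Laplacian as a difference of two commuting Laplacians and continue the kernel analytically in the angular variables. The branching rules then turn the spectral expansion into a determinant of quasi-periodic functions, which factorizes. The theta function identities that we use for this are variants of a determinant of Frobenius \cite{Frobenius}. They belong to the circle of the denominator identities for affine Lie superalgebras and of their applications to sums of triangular numbers \cite{KW,Gorelik,Milne,Rosengren,MS}. We include their proofs but do not claim them as new; our contribution is their identification with heat kernels, and what follows from it. The method needs multiplicity free branching. It does not cover the quaternionic projective spaces of higher dimension or the Cayley plane, and it gives the kernel only on the fiber through the starting point.

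\

The paper has two parts. Section 3 is analytic: it contains the product formula, the spectrum and the small time asymptotics. Section 4 applies the formula to the holonomy.

\section{Preliminaries on $\SO(n+1)$ and $\SU(n+1)$}

Two situations are treated together.
\begin{itemize}
\item In the \textit{real case}, $n\ge2$, $G=\SO(n+1)$, and $K=\SO(n)$ is the upper left block. The inner product on the Lie algebra $\mathfrak{g}$ is $-\frac12\Tr(AB)$, and $M=G/K$ is the unit sphere $\mathbb{S}^n$.
\item In the \textit{complex case}, $n\ge1$, $G=\SU(n+1)$, and $K=\UU(n)$ is embedded by $k\mapsto\mathrm{diag}(k,\det k^{-1})$. The inner product is $-\Tr(AB)$, and $M=G/K$ is $\mathbb{CP}^n$ with holomorphic sectional curvature $2$.
\end{itemize}
Let $\mathfrak{p}$ be the orthogonal complement of the Lie algebra $\mathfrak{k}$ of $K$, and let $(X_j)$ be an orthonormal basis of $\mathfrak{p}$, viewed as left invariant vector fields. We study
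\[
\mathcal{L}=\sum_j X_j^2=\Delta_G-\Delta_K,
\]
where $\Delta_G$ and $\Delta_K$ are the Casimir operators of $\mathfrak{g}$ and $\mathfrak{k}$. Since $[\mathfrak{p},\mathfrak{p}]=\mathfrak{k}$, H\"ormander's theorem provides a smooth heat kernel $p_t$ for $e^{t\mathcal{L}}$, issued from the identity and taken with respect to the Haar probability measure. Throughout,
\[
t>0,\qquad q=e^{-t}.
\]

\begin{remark}[Probabilistic interpretation]\label{proba}
The first $n$ columns of $g\in G$ form an orthonormal frame of the orthogonal complement of the last column. Thus $G\to M$ is the oriented frame bundle of $T\mathbb{S}^n$, or the unitary frame bundle of the universal bundle of rank $n$ over $\mathbb{CP}^n$, and $\mathfrak{p}$ defines the canonical connection. The diffusion generated by $\mathcal{L}$ is the parallel transport of a frame along the Brownian motion generated by $\Delta_M$. Condition this Brownian motion to be back at its starting point at time $t$, using the version of the conditional law that is continuous in the endpoint. The frame is then an element $k$ of $K$, the holonomy of the loop, with law
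\[
\nu_t(dk)=\frac{p_t(k)\,dk}{\int_Kp_t}=\frac{p_t(k)\,dk}{\Tr\, e^{t\Delta_M}}.
\]
On $\mathbb{CP}^n$, the holonomy of the Levi-Civita connection is $(\det k)\,k$.
\end{remark}

As coordinates on $K$ we use the eigenangles $y_1,\dots,y_s\in[-\pi,\pi]$. In the real case $s=\lfloor n/2\rfloor$, and the eigenvalues of $k$ are the $e^{\pm iy_a}$, together with $1$ if $n$ is odd. The positive roots $\alpha(y)$ are the $y_a\pm y_b$, $a<b$, together with the $y_a$ if $n$ is odd. In the complex case $s=n$, the eigenvalues are the $e^{iy_a}$, and the positive roots are the $y_a-y_b$, $a<b$. The eigenangles of $g$ are denoted by $x_a$. We write $\Sigma x$ for the sum of the entries of a vector $x$, and $F(x\pm y)$ for $F(x+y)F(x-y)$.

\

We shall need Jacobi's theta functions in the following normalization. Let $\sigma(x)=2\sin(x/2)$, $\eta=\prod_{r\ge1}(1-q^{2r})$, and
\[
\hat S(x)=\prod_{r\ge1}(1-q^{2r}e^{ix})(1-q^{2r}e^{-ix}),\qquad S=\sigma\hat S,
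\]
\[
T(x)=\prod_{r\ge1}(1-q^{2r-1}e^{ix})(1-q^{2r-1}e^{-ix}),\qquad U(x)=T(x+\pi),
\]
\[
\vartheta_\e(x)=\sum_{l\in\mathbb{Z}+\e}q^{l^2}e^{ilx},\qquad \e\in\tfrac12\mathbb{Z}/\mathbb{Z}.
\]
In the notation of \cite{WW}, $q^{1/4}\eta S(x)=\vartheta_1(x/2,q)$ and $\eta T(x)=\vartheta_4(x/2,q)$. The triple product identity reads $\vartheta_0=\eta U$ in our notation. Directly from the definitions,
\begin{equation}\label{shift}
\begin{aligned}
S(x+it)&=iq^{-1/2}e^{-ix/2}T(x),& T(x+it)&=ie^{-ix/2}S(x),\\
U(x+it)&=e^{-ix/2}S(x+\pi),& \vartheta_\e(x+it)&=q^{-1/4}e^{-ix/2}\vartheta_{\e+1/2}(x),
\end{aligned}
\end{equation}
and
\begin{equation}\label{dup}
T'(it)=i\eta^2,\qquad S(2x)=S(x)S(x+\pi)T(x)U(x).
\end{equation}
Hence the translation $x\mapsto x+2it$ multiplies $S$ and $T$ by $-e^{t-ix}$, and multiplies $U$ and $\vartheta_\e$ by $e^{t-ix}$. The zeros of $T$ are simple and form the set $it+\Lambda$, where $\Lambda=2\pi\mathbb{Z}+2it\mathbb{Z}$. Finally, with $\phi=S^2/T^2$, the addition formulas \cite[Chapter XXI]{WW} read
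\begin{equation}\label{addition}
\begin{aligned}
T(0)^2\,T(x\pm y)&=T(x)^2T(y)^2\,(1-q\phi(x)\phi(y)),\\
T(0)^2\,S(x\pm y)&=T(x)^2T(y)^2\,(\phi(x)-\phi(y)).
\end{aligned}
\end{equation}
Inserting them in Cauchy's formula
\[
\det\Big(\frac{1}{1-u_av_b}\Big)=\frac{\prod_{a<b}(u_a-u_b)(v_a-v_b)}{\prod_{a,b}(1-u_av_b)}
\]
gives, for matrices of size $d$,
\begin{equation}\label{cauchy}
\det\Big(\frac1{T(x_a\pm y_b)}\Big)=q^{d(d-1)/2}\,\frac{\prod_{a<b}S(x_a\pm x_b)S(y_a\pm y_b)}{\prod_{a,b}T(x_a\pm y_b)}.
\end{equation}

\section{The subelliptic heat kernel on the fiber}

\subsection{Spectral decomposition}

Let $\lambda$ be a highest weight of $\SO(n+1)$, or of $\UU(n+1)$ in the complex case, and let $\mu$ be a highest weight of $K$. Their characters are $\chi_\lambda$ and $\chi_\mu$. With $\rho_G,\rho_K$ the half sums of positive roots, put $l=\lambda+\rho_G$ and $m=\mu+\rho_K$. The Casimir eigenvalues are $c_\lambda=|l|^2-|\rho_G|^2$ and $c_\mu=|m|^2-|\rho_K|^2$. We set
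\[
\beta=|\rho_G|^2-|\rho_K|^2=
\begin{cases}n(n-1)/8&\text{in the real case,}\\ n(n+1)/4&\text{in the complex case.}\end{cases}
\]
By the classical branching rules \cite[Chapter 8]{GW}, $\mu$ occurs at most once in $\lambda$. It does occur, which we write $\mu\prec\lambda$, exactly when
\[
\begin{array}{lll}
l_1>m_1>\dots>m_n>l_{n+1},& l_a\in\mathbb{Z}+\frac n2,&\text{in the complex case,}\\[2pt]
l_1>m_1>\dots>l_s>|m_s|,& l_a\in\mathbb{Z}+\frac12,&\text{in the real case, } n=2s,\\[2pt]
l_1>m_1>\dots>m_s>|l_{s+1}|,& l_a\in\mathbb{Z},&\text{in the real case, } n=2s+1.
\end{array}
\]
In all cases $l_a-m_b\in\mathbb{Z}+\frac12$. Define
\[
\Phi(g,k)=\sum_{\mu\prec\lambda}\chi_\lambda(g)\overline{\chi_\mu(k)}\,q^{c_\lambda-c_\mu}.
\]
In the complex case, this sum is restricted to the pairs with $\Sigma\lambda=\Sigma\mu$, and we allow $g\in\UU(n+1)$.

\begin{proposition}\label{spectral}
The series $\Phi$ converges absolutely, and $p_t(k)=\Phi(1,k)$ for $k\in K$.
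\end{proposition}

\begin{proof}
Since $p_t$ is smooth, the Peter--Weyl theorem gives
\[
p_t(g)=\sum_\pi\dim\pi\ \Tr\big(\pi(g^{-1})e^{t\,d\pi(\mathcal{L})}\big).
\]
In the real case, $\mathcal{L}$ acts on the component $\mu$ of $\lambda$ by the scalar $c_\mu-c_\lambda$, and the formula follows.

In the complex case, $\mathcal{L}=\Delta_{\UU(n+1)}-\Delta_{\UU(n)}-\Delta_{\UU(1)}$, and the group $\UU(1)$ acts on the component $\mu$ of $\lambda$ with weight $\Sigma\lambda-\Sigma\mu$. Adding an integer $j$ to all the entries of $\lambda$ and $\mu$ leaves the representation of $\SU(n+1)$ unchanged and adds $j$ to this weight. So each $K$-component of each irreducible representation of $G$ has exactly one label with $\Sigma\lambda=\Sigma\mu$. For this label, $K$ acts through $\mu$ and $\mathcal{L}$ acts by $c_\mu-c_\lambda$.

In both cases the series is dominated term by term by $\Phi(1,1)=p_t(1)$.
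\end{proof}

We now sum the series as a determinant. With $\sgn\,0=0$, let
\[
\kappa(l,m)=\tfrac12\big(\sgn(l-m)+\sgn\, m\big),
\]
and, for real $x,y$,
\[
f_\e(x,y)=\sum_{l\in\mathbb{Z}+\e}\ \sum_{m\in\mathbb{Z}+\e+1/2}\kappa(l,m)\,q^{l^2-m^2}e^{ilx-imy}.
\]
On the support of $\kappa$ we have $l^2-m^2\ge(l-m)^2+|m|$, so this series converges absolutely. Put
\[
f^+(x,y)=f_{1/2}(x,y)+f_{1/2}(x,-y),\qquad f^-(x,y)=f_0(x,-y)-f_0(x,y).
\]
Since $\kappa(l,m)+\kappa(l,-m)=\sgn(l)\mathbf{1}_{|m|<|l|}$ and $\kappa(l,m)-\kappa(l,-m)=\sgn(m)\mathbf{1}_{|m|<|l|}$, we have, with $v_0=1$ and $v_j(x)=2\cos jx$,
\begin{equation}\label{fpm}
\begin{aligned}
f^+(x,y)&=\sum_{l>m\ge0}2i\sin(lx)\,v_m(y)\,q^{l^2-m^2},\\
f^-(x,y)&=\sum_{l>m>0}v_l(x)\,2i\sin(my)\,q^{l^2-m^2}.
\end{aligned}
\end{equation}
Let $A_G(x)=\prod_{\alpha>0}i\sigma(\alpha(x))$ be the Weyl denominator of $G$, and $A_K(y)$ that of $K$. A vertical bar in a determinant introduces one last column.

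\begin{lemma}\label{determinants}
In the complex case,
\[
q^\beta A_G(x)A_K(-y)\,\vartheta_0(\Sigma x-\Sigma y)\,\Phi(g,k)=\det\big[f_{n/2}(x_a,y_b)\,\big|\,\vartheta_{n/2}(x_a)\big].
\]
In the real case,
\[
q^\beta A_G(x)A_K(y)\,\Phi(g,k)=
\begin{cases}\det\big[f^+(x_a,y_b)\big]&\text{if $n$ is even,}\\[2pt]
\det\big[f^-(x_a,y_b)\,\big|\,\vartheta_0(x_a)\big]&\text{if $n$ is odd.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $l_1>\dots>l_d$ and $m_1>\dots>m_d\ge-\infty$, with $l_a\neq m_b$ for all $a,b$. The columns of the matrix $(\mathbf{1}_{l_a>m_b})$ are the indicators of a nondecreasing sequence of initial segments. Its determinant is therefore $1$ if $l_1>m_1>\dots>l_d>m_d$, and $0$ otherwise. The choice $m_d=-\infty$ gives a last column of ones.

In the complex case, adding $j$ to the entries of a pair with $\Sigma\lambda=\Sigma\mu$ adds $j^2$ to $c_\lambda-c_\mu$, and multiplies $\chi_\lambda\overline{\chi_\mu}$ by $e^{ij(\Sigma x-\Sigma y)}$. So $\vartheta_0(\Sigma x-\Sigma y)\Phi$ is the sum over all the pairs $\mu\prec\lambda$. The difference $\kappa(l,m)-\mathbf{1}_{l>m}$ depends only on $m$, so the indicator of $\mu\prec\lambda$ equals $\det[\kappa(l_a,m_b)\,|\,1]$. By Weyl's character formula, the left hand side of the statement is
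\[
\sum_{l,m}\det\big(e^{il_bx_a}\big)\ \det\big[\kappa(l_a,m_b)\,\big|\,1\big]\ \det\big(e^{-im_ay_b}\big)\ q^{|l|^2-|m|^2},
\]
where $l$ and $m$ run over all decreasing sequences. Applying the Cauchy--Binet formula in $m$ and in $l$ gives the result. This is legitimate because the series defining the entries converge absolutely.

In the real case, Weyl's formula for an odd orthogonal group and a shifted weight $l$ is $A\chi=\det(2i\sin l_bx_a)$. For an even orthogonal group, the one or two weights that differ by the sign of the last entry have the same Casimir eigenvalue and obey the same branching condition. The sum of their characters, multiplied by $A$, is $\det(v_{|l_b|}(x_a))$. After this grouping all the entries of $l$ and $m$ are nonnegative. The same application of the Cauchy--Binet formula, with the kernel $\mathbf{1}_{l>m}$, produces the entries (\ref{fpm}). For odd $n$, the column of ones produces $\sum_{l\ge0}v_l(x)q^{l^2}=\vartheta_0(x)$.
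\end{proof}

\subsection{Product representation}

To evaluate these determinants we continue their entries to complex angles. Let $\mathcal{V}_\e$ be the space of meromorphic functions $h$ on $\mathbb{C}$ such that
\[
h(x+2\pi)=(-1)^{2\e}h(x),\qquad h(x+2it)=e^{t-ix}h(x).
\]
If $h=\sum_{l\in\mathbb{Z}+\e}h_le^{ilx}$ is an entire element of $\mathcal{V}_\e$, then $h_{l+1}=q^{2l+1}h_l$. So \textit{the entire elements of $\mathcal{V}_\e$ are the multiples of $\vartheta_\e$.}

\begin{lemma}\label{poles}
For real $y$, the function $f_\e(\cdot,y)$ extends to an element of $\mathcal{V}_\e$. Its poles are simple and lie on $y+it+\Lambda$, and its residue at $y+it$ is $iq^{-1/4}e^{-iy/2}$.
\end{lemma}

\begin{proof}
Fix $j=l-m\in\mathbb{Z}+\frac12$. The sum over $m$ is a geometric series with ratio $q^{2j}e^{i(x-y)}$ or its inverse, and we obtain
\[
f_\e(x,y)=\frac i2\sum_{j\in\mathbb{Z}+1/2}q^{j^2}e^{ijx}\,\xi_\e\Big(\frac{x-y}2+ijt\Big),\qquad \xi_0=\frac1{\sin},\quad \xi_{1/2}=\cot.
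\]
This series converges locally uniformly away from $y+it+\Lambda$. The first quasi-periodicity is clear, and the second follows by replacing $j$ with $j+1$. Only the term $j=-\frac12$ is singular at $y+it$, and it has the stated residue.
\end{proof}

The next lemma deals with the complex case.

\begin{lemma}\label{frob}
For $n\ge0$, for both values of $\e$, and for real $x_1,\dots,x_{n+1},y_1,\dots,y_n$,
\[
\det\big[f_\e(x_a,y_b)\,\big|\,\vartheta_\e(x_a)\big]=C_n\,\vartheta_{\e+n/2}(\Sigma x-\Sigma y)\,
\frac{\prod_{a<b}S(x_a-x_b)\prod_{a<b}S(y_b-y_a)}{\prod_{a,b}T(x_a-y_b)},
\]
where $C_n=i^{n^2}q^{n(n+1)/4}\eta^{2n}$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, and we argue by induction. By continuity we may assume that the $y_b$ are distinct modulo $2\pi$ and that $\vartheta_\e(x_2)\neq0$. As functions of $x_1$, both sides belong to $\mathcal{V}_\e$, by Lemma \ref{poles} and (\ref{shift}). Their poles are at most simple and lie on the sets $y_b+it+\Lambda$.

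Let $x',y'$ be obtained by deleting $x_1,y_1$. The residue of the left hand side at $x_1=y_1+it$ is $iq^{-1/4}e^{-iy_1/2}$ times the determinant associated with $x',y'$. On the right hand side, (\ref{shift}) gives at this point
\[
\vartheta_{\e+n/2}(\Sigma x-\Sigma y)=q^{-1/4}e^{-i(\Sigma x'-\Sigma y')/2}\,\vartheta_{\e+(n-1)/2}(\Sigma x'-\Sigma y'),
\]
\[
\frac{S(x_1-x_a)}{T(x_a-y_1)}=iq^{-1/2}e^{i(x_a-y_1)/2},\qquad
\frac{S(y_b-y_1)}{T(x_1-y_b)}=ie^{i(y_1-y_b)/2},
\]
for $2\le a\le n+1$ and $2\le b\le n$. The factor $1/T(x_1-y_1)$ has residue $1/(i\eta^2)$, and $C_n/C_{n-1}=i^{2n-1}q^{n/2}\eta^2$. Multiplying these, we find $iq^{-1/4}e^{-iy_1/2}$ times the right hand side associated with $x',y'$. By induction, the two residues agree.

Both sides are antisymmetric in $y$, so the residues agree at all the poles. The difference is thus a multiple of $\vartheta_\e(x_1)$. It vanishes at $x_1=x_2$, hence identically.
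\end{proof}

In the real case the entries themselves factorize.

\begin{lemma}\label{entries}
For real $y\notin\pi\mathbb{Z}$ there is a number $h(y)$ such that
\begin{align*}
f^+(x,y)&=iq^{1/4}\eta^2\,U(y)\,\frac{S(x)T(x)U(x)}{T(x\pm y)},\\
f^-(x,y)&=-iq^{-1/4}\eta^2\,\frac{T(y)U(y)}{S(y)}\,\frac{T(x)^2U(x)}{T(x\pm y)}+h(y)\vartheta_0(x).
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{shift}) and (\ref{dup}), the residue of $T(x)U(x)/T(x\pm y)$ at $x=y+it$ is
\[
\frac{ie^{-iy/2}S(y)\cdot e^{-iy/2}S(y+\pi)}{ie^{-iy}S(2y)\cdot i\eta^2}=\frac1{i\eta^2T(y)U(y)}.
\]
Using (\ref{shift}) once more, the two theta quotients of the statement have residues $iq^{-1/4}e^{-iy/2}$ and $-iq^{-1/4}e^{-iy/2}$ at this point. These are the residues of $f^+$ and $f^-$. The first quotient is even in $y$, like $f^+$, and the second is odd in $y$, like $f^-$. So the residues also agree at $-y+it$.

The quotients belong to $\mathcal{V}_{1/2}$ and $\mathcal{V}_0$ respectively. The differences are therefore multiples of $\vartheta_{1/2}$ and $\vartheta_0$. The first difference is odd in $x$ while $\vartheta_{1/2}$ is even, so it vanishes.
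\end{proof}

We can now prove the main result. Below, $\Ad\, g$ acts on $\mathfrak{g}$ and $\Ad\, k$ acts on $\mathfrak{k}$.

\begin{theorem}\label{product}
In the real case,
\[
\Phi(g,k)=\prod_{r\ge1}\frac{\det(1-q^{2r}\Ad g)\det(1-q^{2r}\Ad k)\det(1-q^{4r-2}g^2)\det(1-q^{4r-2}k^2)}{(1-q^{4r-2})\,\det(1-q^{2r-1}g\otimes k)}.
\]
In the complex case,
\[
\Phi(g,k)=\prod_{r\ge1}\frac{\det(1-q^{2r}\Ad g)\det(1-q^{2r}\Ad k)}{|\det(1-q^{2r-1}g\otimes\bar k)|^2}.
\]
In particular, for $k\in\SO(n)$,
\begin{equation}\label{real}
p_t(k)=\prod_{r\ge1}(1-q^{2r})^{\frac{n(n+1)}2}(1-q^{4r-2})^n\,\frac{\det(1-q^{2r}\Ad k)\det(1-q^{4r-2}k^2)}{\det(1-q^{2r-1}k)^{n+1}},
\end{equation}
and for $k\in\UU(n)$,
\begin{equation}\label{complex}
p_t(k)=\prod_{r\ge1}(1-q^{2r})^{n(n+2)}\,\frac{\det(1-q^{2r}\Ad k)}{|\det(1-q^{2r-1}k)|^{2n+2}}.
\end{equation}
\end{theorem}

\begin{proof}
By continuity we may take generic angles. For a group of rank $d$ and an element $u$ with angles $x$,
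\begin{equation}\label{adjoint}
\prod_{r\ge1}\det(1-q^{2r}\Ad u)=\eta^d\prod_{\alpha>0}\hat S(\alpha(x)).
\end{equation}

In the complex case, $A_G(x)A_K(-y)=i^{n^2}\prod_{a<b}\sigma(x_a-x_b)\prod_{a<b}\sigma(y_b-y_a)$, and $\vartheta_0>0$ on the real line. Lemmas \ref{determinants} and \ref{frob}, with $\e=n/2$, give
\[
\Phi=\eta^{2n}\,\frac{\prod_{a<b}\hat S(x_a-x_b)\prod_{a<b}\hat S(y_a-y_b)}{\prod_{a,b}T(x_a-y_b)}.
\]
This is the claimed formula, by (\ref{adjoint}).

In the real case with $n=2s$, Lemma \ref{entries} and (\ref{cauchy}) give
\[
\det[f^+]=i^sq^\beta\eta^{2s}\prod_a(STU)(x_a)\prod_bU(y_b)\ \frac{\prod_{a<b}S(x_a\pm x_b)S(y_a\pm y_b)}{\prod_{a,b}T(x_a\pm y_b)},
\]
since $\beta=\frac s4+\frac{s(s-1)}2$. The power of $i$ in $A_GA_K$ is $i^{2s^2-s}=i^s$.

If $n=2s+1$, the terms $h(y_b)\vartheta_0$ do not contribute to the determinant. The last column is $\eta\, T(x_a)^2U(x_a)/T(x_a\pm0)$, so we apply (\ref{cauchy}) with $d=s+1$ and $y_{s+1}=0$. Since $\beta=\frac{s(s+1)}2-\frac s4$, we get
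\[
\det[f^-|\vartheta_0]=(-i)^sq^\beta\eta^{2s+1}\prod_aU(x_a)\prod_b(STU)(y_b)\ \frac{\prod_{a<b}S(x_a\pm x_b)\prod_{a<b}S(y_a\pm y_b)}{\prod_{a,b}T(x_a\pm y_b)},
\]
where $y$ now has $s$ entries. The power of $i$ in $A_GA_K$ is $i^{2s^2+s}=(-i)^s$.

Let $z$ be the angles of whichever of $g,k$ has odd size, and $w$ the angles of the other. For both parities, Lemma \ref{determinants} and (\ref{adjoint}) now give
\[
\Phi=\prod_{r\ge1}\det(1-q^{2r}\Ad g)\det(1-q^{2r}\Ad k)\cdot\frac{\prod_a(TU)(z_a)\prod_b(TU)(w_b)}{\prod_bT(w_b)\prod_{a,b}T(z_a\pm w_b)}.
\]
The denominator is $\prod_r\det(1-q^{2r-1}g\otimes k)$. The numerator is
\[
\prod_r\frac{\det(1-q^{4r-2}g^2)\det(1-q^{4r-2}k^2)}{1-q^{4r-2}},
\]
where the division accounts for the eigenvalue $1$ of the matrix of odd size.

Finally, (\ref{real}) and (\ref{complex}) follow from Proposition \ref{spectral} by taking $g=1$.
\end{proof}

In terms of the eigenangles, both formulas take the form
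\begin{equation}\label{angles}
\frac{p_t(k)}{p_t(1)}=\prod_{\alpha>0}\frac{\hat S(\alpha(y))}{\hat S(0)}\ \prod_{a=1}^s\Big(\frac{U(y_a)}{U(0)}\Big)^{\delta}\Big(\frac{T(0)}{T(y_a)}\Big)^{N},
\end{equation}
where $\delta=1$, $N=n$ in the real case, and $\delta=0$, $N=n+1$ in the complex case.

\

Taking $k=1$ determines the spectrum. Let
\[
\varphi(q)=\sum_{j\in\mathbb{Z}}q^{j^2},\qquad\psi(q)=\sum_{j\ge0}q^{j(j+1)/2}.
\]

\begin{corollary}\label{trace}
The heat trace $\Tr\,e^{t\mathcal{L}}=p_t(1)$ equals
\[
\varphi(q)^n\,\psi(q)^{n(n-1)}\ \text{ on }\SO(n+1),\qquad\psi(q)^{2n(n+1)}\ \text{ on }\SU(n+1).
\]
Thus the multiplicity of $j$ as an eigenvalue of $-\mathcal{L}$ is the number of representations of $j$ by $n$ squares and $n(n-1)$ triangular numbers in the first case, and by $2n(n+1)$ triangular numbers in the second.
\end{corollary}

\begin{proof}
At $k=1$, the factor of index $r$ in (\ref{real}) is
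\[
(1-q^{2r})^{n^2}(1+q^{2r-1})^{2n}(1-q^{2r-1})^{n-n^2},
\]
and in (\ref{complex}) it is $\big((1-q^{2r})/(1-q^{2r-1})\big)^{2n(n+1)}$. We conclude with the identities of Jacobi and Gauss,
\[
\varphi(q)=\prod_{r\ge1}(1-q^{2r})(1+q^{2r-1})^2,\qquad\psi(q)=\prod_{r\ge1}\frac{1-q^{2r}}{1-q^{2r-1}}.
\]
\end{proof}

\begin{remark}
The traces begin with $1+6q+13q^2$ on $\SO(3)$, $1+12q+63q^2$ on $\SO(4)$, and $1+12q+66q^2$ on $\SU(3)$. These coefficients can be checked directly on the branching rules.
\end{remark}

\subsection{Asymptotics in small times}

The product formula gives an equivalent of the kernel which is uniform on the whole of $K$, singular elements included. For $|x|\le2\pi$, let
\[
H_t(x)=\frac{t\sinh(\pi x/2t)}{\pi\sin(x/2)}\big(1-e^{-\pi(2\pi-|x|)/t}\big),
\]
extended by continuity at $0$ and $\pm2\pi$. Put $\|y\|^2=\sum y_a^2$ in the real case, and $\|y\|^2=\sum y_a^2+(\Sigma y)^2$ in the complex case.

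\begin{proposition}\label{small}
When $t\to0$, uniformly in $k\in K$,
\[
p_t(k)=\frac{c\,e^{\beta t}}{t^{Q/2}}\,e^{\frac{\|y\|^2}{4t}}\prod_{\alpha>0}H_t(\alpha(y))\prod_{a=1}^s\frac{\big(1+e^{-\pi(\pi-|y_a|)/t}\big)^\delta}{\cosh^N(\pi y_a/2t)}\ \Big(1+O(e^{-\pi^2/t})\Big).
\]
Here $Q=n^2$ and $c=2^{-n(n-1)/2}\pi^{n^2/2}$ in the real case, while $Q=2n(n+1)$ and $c=(\pi/2)^{n(n+1)}$ in the complex case.
\end{proposition}

\begin{proof}
Let $\tilde q=e^{-\pi^2/t}$. Poisson summation gives
\[
\varphi(q)=\sqrt{\pi/t}\,(1+O(\tilde q)),\qquad\psi(q)=e^{t/8}\sqrt{\pi/2t}\,(1+O(\tilde q)).
\]
By Corollary \ref{trace}, $p_t(1)=c\,e^{\beta t}t^{-Q/2}(1+O(\tilde q))$. Next, Jacobi's imaginary transformation \cite[Chapter XXI]{WW} reads
\begin{align*}
\frac{\hat S(x)}{\hat S(0)}&=e^{-\frac{x^2}{4t}}\,\frac{t\sinh(\pi x/2t)}{\pi\sin(x/2)}\prod_{r\ge1}\frac{(1-\tilde q^{2r}e^{\pi x/t})(1-\tilde q^{2r}e^{-\pi x/t})}{(1-\tilde q^{2r})^2},\\
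\frac{T(x)}{T(0)}&=e^{-\frac{x^2}{4t}}\cosh\frac{\pi x}{2t}\ \prod_{r\ge1}\frac{(1+\tilde q^{2r}e^{\pi x/t})(1+\tilde q^{2r}e^{-\pi x/t})}{(1+\tilde q^{2r})^2},\\
\frac{U(x)}{U(0)}&=e^{-\frac{x^2}{4t}}\prod_{r\ge1}\frac{(1+\tilde q^{2r-1}e^{\pi x/t})(1+\tilde q^{2r-1}e^{-\pi x/t})}{(1+\tilde q^{2r-1})^2}.
\end{align*}
We use the first line for $|x|\le2\pi$ and the other two for $|x|\le\pi$. In these ranges, the three infinite products are equal to
\[
1-e^{-\pi(2\pi-|x|)/t},\qquad1,\qquad1+e^{-\pi(\pi-|x|)/t},
\]
up to a factor $1+O(\tilde q)$. We insert this in (\ref{angles}). The sum $\sum_{\alpha>0}\alpha(y)^2$ is $(n-2)\sum y_a^2$ in the real case and $n\sum y_a^2-(\Sigma y)^2$ in the complex case. In both cases the Gaussian factors combine into $e^{\|y\|^2/4t}$.
\end{proof}

\begin{remark}
At $k=1$ in the complex case, we find the constants $c$ and $\beta$ of \cite{BHY}. On $\SU(2)$ our operator is half of that of \cite{BB}. Replacing $t$ by $2t$, we recover for $0<z<\pi$ their equivalent $\frac{\pi^2e^t}{4t^2}e^{-(2\pi z-z^2)/4t}$ on the cut locus.
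\end{remark}

\begin{remark}
The flat model appears after a dilation of the fiber. If $\exp Y$ has angles $y$, Proposition \ref{small} gives, locally uniformly in $Y$,
\[
\lim_{t\to0}\frac{p_t(\exp 2tY)}{p_t(1)}=\prod_{\alpha>0}\frac{\sinh\pi\alpha(y)}{\pi\alpha(y)}\ \prod_{a=1}^s\frac1{\cosh^N\pi y_a}.
\]
For $\mathbb{S}^2$ this is L\'evy's logistic law. For the flat densities in higher dimension, see \cite{DO}.
\end{remark}

\section{The holonomy of Brownian loops}

By Remark \ref{proba}, formulas (\ref{real}) and (\ref{complex}), divided by the heat trace of $M$, are the densities of the holonomy law $\nu_t$. We now study this law as a random matrix ensemble.

\subsection{The eigenvalues}

\begin{proposition}
On $\mathbb{CP}^n$, the eigenangles of the holonomy have a density on $[-\pi,\pi]^n$ proportional to
\[
\prod_{a<b}\sigma(y_a-y_b)S(y_a-y_b)\ \prod_aT(y_a)^{-n-1}.
\]
On $\mathbb{S}^n$, they have a density on $[0,\pi]^s$ proportional to
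\[
\prod_{a<b}(\cos y_b-\cos y_a)(\phi(y_a)-\phi(y_b))\ \prod_aw(y_a),
\]
where $w=U/T^2$ if $n$ is even and $w=\sigma SU/T^3$ if $n$ is odd. In particular, on $\mathbb{S}^n$ they form a determinantal point process.
\end{proposition}

\begin{proof}
By Weyl's integration formula, the density is proportional to (\ref{angles}) multiplied by $\prod_{\alpha>0}\sigma(\alpha(y))^2$. This is the first statement. For the second, we use $\sigma(y_a\pm y_b)=2(\cos y_b-\cos y_a)$ and the second line of (\ref{addition}), which contributes $T(y_a)^{2s-2}$ for each $a$. The result is a product of two Vandermonde determinants and of a weight. This is a biorthogonal ensemble, and such ensembles are determinantal \cite{Borodin}.
\end{proof}

\subsection{Large dimensions}

Let $P_j=\Tr\,k^j$. Put $\gamma=1$ in the real case and $\gamma=2$ in the complex case. Put $e_j=1$ if we are in the real case and $j$ is even, and $e_j=0$ otherwise. Gaussian variables will be real in the real case and circular in the complex case; a Gaussian variable with mean $m$ and variance $v$ thus has a density proportional to $e^{-\gamma|z-m|^2/2v}$.

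We use two classical facts about a Haar distributed matrix $V\in K$, for $n\ge3$.
\begin{itemize}
\item[(H1)] When $n\to\infty$, the variables $\Tr\,V^j$, $j\ge1$, converge in the sense of finite dimensional distributions to independent Gaussian variables with means $e_j$ and variances $j$ \cite{DS,HR}.
\item[(H2)] There are universal constants $C_1,C_2>0$ such that, for every smooth function $h$ on the unit circle with mean value $\bar h$,
\[
\mathbb{P}\big(|\Tr\,h(V)-n\bar h|\ge u\big)\le C_1e^{-C_2u^2/\|h'\|_\infty^2},\qquad u\ge0.
\]
\end{itemize}
The second fact is the concentration of measure on $\SO(n)$ and $\UU(n)$ \cite[Chapter 5]{Meckes}, applied to $\Tr\,h(V)$, whose Lipschitz constant is $O(\sqrt n\|h'\|_\infty)$. The centering is justified by $|\mathbb{E}\,\Tr\,V^j|\le1$ for $j\neq0$, which is read off from the one point densities \cite[Chapter 3]{Meckes}.

We expand the logarithms in (\ref{real}) and (\ref{complex}), noting that the trace of $\Ad\,k^j$ is $(P_j^2-P_{2j})/2$ in the real case and $|P_j|^2$ in the complex case. With $\omega_j=q^j/(j(1-q^{2j}))$, this gives
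\begin{equation}\label{log}
\log p_t(k)=\mathrm{const}+\gamma\sum_{j\ge1}\Big[\Big((n+1)\omega_j-\frac{e_jq^j}{j(1+q^j)}\Big)\mathrm{Re}\,P_j-\frac{q^j\omega_j}2|P_j|^2\Big].
\end{equation}

\begin{theorem}\label{large}
Fix $t>0$ and let $k$ have law $\nu_t$. When $n\to\infty$, the variables
\[
\Tr\,k^j-(n+1)q^j,\qquad j\ge1,
\]
converge in the sense of finite dimensional distributions to independent Gaussian variables with means $e_j(1-q^j)$ and variances $j(1-q^{2j})$. In particular, the empirical distribution of the eigenvalues of $k$ converges weakly, in probability, to the wrapped Cauchy law
\[
\frac{1-q^2}{1-2q\cos y+q^2}\,\frac{dy}{2\pi}.
\]
\end{theorem}

\begin{proof}
We compare $k$ with $\mathcal{M}(V)$, where $\mathcal{M}(z)=(z+q)/(1+qz)$. Let $\Pi(y)=(1-q^2)/|1-qe^{iy}|^2$. If $e^{iy}=\mathcal{M}(e^{i\theta})$ and $e^{iy'}=\mathcal{M}(e^{i\theta'})$, then
\[
d\theta=\Pi(y)\,dy,\qquad|e^{i\theta}-e^{i\theta'}|^2=\Pi(y)\Pi(y')\,|e^{iy}-e^{iy'}|^2.
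\]
Moreover $\mathcal{M}$ fixes $1$ and commutes with complex conjugation. By Weyl's integration formula, the law of the eigenangles of $\mathcal{M}(V)$ has, with respect to that of $V$, a density proportional to
\[
\prod_{a=1}^s\Pi(y_a)^{n-\delta}=\mathrm{const}\cdot\exp\Big(\gamma(n-\delta)\sum_{j\ge1}\frac{q^j}j\,\mathrm{Re}\,P_j\Big).
\]
This is Hua's Poisson kernel \cite{Hua}. Let $\zeta_j=P_j-nq^j$. We divide $p_t$ by this density, use $\omega_j-q^j/j=q^{2j}\omega_j$, and complete the squares in (\ref{log}). The law of the eigenangles of $k$ then has, with respect to that of $\mathcal{M}(V)$, a density proportional to
\[
W=\exp\Big(\gamma\sum_{j\ge1}\Big[\tau_j\,\mathrm{Re}\,\zeta_j-\frac{q^j\omega_j}2|\zeta_j|^2\Big]\Big),\qquad
\tau_j=\omega_j+\frac{\delta q^j}j-\frac{e_jq^j}{j(1+q^j)}.
\]
The coefficients of $W$ do not depend on $n$, and they decay geometrically.

We first find the limit of the $\zeta_j$ for the matrix $\mathcal{M}(V)$. Write $\mathcal{M}(z)^j=q^j+\sum_{r\ge1}h_{jr}z^r$. The coefficients $h_{jr}$ are real and decay geometrically in $r$, and $\zeta_j=\sum_rh_{jr}\Tr\,V^r$. By (H2), $\mathbb{E}|\Tr\,V^r|^2\le Cr^2$. Together with (H1), this shows that the $\zeta_j$ converge jointly to Gaussian variables $Z_j$. By the conformal invariance of the Dirichlet integral, their covariances are
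\[
\sum_rr\,h_{jr}h_{j'r}=\frac1\pi\int_{|z|<1}(\mathcal{M}^j)'\,\overline{(\mathcal{M}^{j'})'}=j\,\mathbf{1}_{j=j'}.
\]
So they are independent. Their means vanish in the complex case, and equal $\frac12(\mathcal{M}(1)^j+\mathcal{M}(-1)^j)-q^j$ in the real case. In both cases, $\mathbb{E}Z_j=e_j-\delta q^j$.

We now pass to the limit in $W$. By (H2), $\mathbb{E}|\zeta_j|^2\le C_qj^2$ uniformly in $n$. Hence the series in $W$ converges in $L^1$ uniformly in $n$, and $W$ converges in law, jointly with the $\zeta_j$, to the same expression in the $Z_j$. Furthermore
\[
W\le e^{\gamma(\Tr\,h(V)-n\bar h)},\qquad h=\mathrm{Re}\sum_j\tau_j\mathcal{M}^j,
\]
and $h$ is smooth. By (H2), $W$ is bounded in $L^2$, and so uniformly integrable.

Therefore, under $\nu_t$, the $\zeta_j$ converge to the law of the $Z_j$ reweighted by the limit of $W$. This weight is a product over $j$, so the limiting variables are independent and Gaussian. The inverse variance of the $j$-th one is
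\[
\frac1j+q^j\omega_j=\frac1{j(1-q^{2j})},
\]
and its mean is
\[
j(1-q^{2j})\Big(\tau_j+\frac{e_j-\delta q^j}j\Big)=q^j+e_j(1-q^j).
\]
This proves the first statement. It implies that $P_j/n\to q^j$ in probability for each $j$, and the $q^j$ are the Fourier coefficients of the wrapped Cauchy law.
\end{proof}

For fixed $t$, the holonomy is thus far from uniform. Our last result gives the duration that a loop needs for its holonomy to become uniform.

\begin{proposition}
Let $u\in\mathbb{R}$ and $t=\log n+u$. When $n\to\infty$, the total variation distance between $\nu_t$ and the Haar measure of $K$ converges to
\[
\mathrm{erf}\Big(\frac{\sqrt\gamma\,e^{-u}}{2\sqrt2}\Big).
\]
\end{proposition}

\begin{proof}
Here $q=e^{-u}/n$. Since $|P_j|\le n$, formula (\ref{log}) shows that the density of $\nu_t$ is proportional to $\exp(\gamma e^{-u}\,\mathrm{Re}\,P_1+R_n)$, where
\[
|R_n|\le C_u\,\frac{1+|P_1|+|P_2|}n.
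\]
So $R_n$ is uniformly bounded, and it tends to $0$ in probability under the Haar measure. By (H1), $\gamma e^{-u}\,\mathrm{Re}\,P_1$ converges in law to $\theta Z$, where $\theta=\sqrt\gamma\,e^{-u}$ and $Z$ is a standard real Gaussian variable. By (H2), the exponentials are uniformly integrable. The distance therefore converges to
\[
\tfrac12\,\mathbb{E}\big|e^{\theta Z-\theta^2/2}-1\big|=\mathrm{erf}\Big(\frac{\theta}{2\sqrt2}\Big).
\]
\end{proof}

\end{document}
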